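# A short proof that the Abbena–Garbiero–Salamon metrics are strictly Bach-flat

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbena, Garbiero and Salamon found two left-invariant metrics on solvable four-dimensional Lie groups that are Bach-flat but neither half conformally flat nor locally conformally Einstein. We prove this by hand, without evaluating any covariant derivative of curvature. When the scalar curvature is constant, the Bach equation says that the trace-free Ricci operator changes at a prescribed rate in the direction of the Ricci flow. For these two metrics, moving in that direction merely rescales the structure constants.

## 1. Introduction

Call a Riemannian four-manifold *strictly Bach-flat* if its Bach tensor $B$ vanishes, neither half $W_\pm$ of its Weyl tensor vanishes, and no nonempty open subset is conformally Einstein.

Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and other indices run from $0$ to $3$. Consider a Lie algebra $\mathfrak g$ with an orthonormal basis $e_0,\dots,e_3$ such that

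$$[e_0,e_i]=a_ie_i,\qquad [e_j,e_k]=n_ie_i. \tag{1}$$

The Jacobi identity amounts to $n_i(a_j+a_k-a_i)=0$. Let $g$ be the resulting left-invariant metric on any Lie group with Lie algebra $\mathfrak g$.

**Theorem** (Abbena–Garbiero–Salamon [1, Theorems 3.1 and 4.1]). *The metric $g$ is strictly Bach-flat in each of the following cases:*

**(A)** $a=(\alpha,\beta,\alpha+\beta)$ *and* $n=(0,0,1)$, *where* $\alpha=\frac18(3\sqrt2-\sqrt{10})$ *and* $\beta=-\frac18(3\sqrt2+\sqrt{10})$;

**(B)** $a=(\sqrt2,\sqrt2,0)$ *and* $n=\big(\frac1{\sqrt3}+1,\ \frac1{\sqrt3}-1,\ 0\big)$.

Both algebras are solvable. In (A), $[\mathfrak g,\mathfrak g]=\langle e_1,e_2,e_3\rangle$ is the Heisenberg algebra. In (B), $[\mathfrak g,\mathfrak g]=\langle e_1,e_2\rangle$ is abelian and $\mathfrak g$ is defined over $\mathbb Q(\sqrt2,\sqrt3)$.

These are exactly the metric Lie algebras of [1]. If $E_1,\dots,E_4$ is the orthonormal basis used there, take $e_p=-E_{p+1}$ in case (A), and in case (B) take

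$$(e_0,e_1,e_2,e_3)=\Big(-E_1,\ \tfrac{E_3+E_4}{\sqrt2},\ \tfrac{E_3-E_4}{\sqrt2},\ E_2\Big).$$

### Previous work

In [1], case (A) is proved by evaluating the second covariant derivatives of the Ricci tensor. This gives the components of $B$ as quartic polynomials in $\alpha,\beta$, and the resulting system is solved. Components of $\operatorname{div}W$ are then computed to exclude a conformal Einstein metric. For (B), the algebra is given without the verification.

Calviño-Louzao, García-Martínez, García-Río, Gutiérrez-Rodríguez and Vázquez-Lorenzo [4] proved that these are, up to homothety, the only simply connected homogeneous strictly Bach-flat four-manifolds. Brozos-Vázquez, Caeiro-Oliveira, García-Río and Vázquez-Lorenzo [3] classified the homogeneous critical metrics of all quadratic curvature functionals in dimension four. Both works solve the component equations.

In [3] it is also observed, by a case-by-case calculation, that four-dimensional homogeneous Ricci solitons are critical for some quadratic functional. Example (A) belongs to one of the soliton families listed there.

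### What is new

The contribution is the proof. It covers both examples and removes the two main calculations of [1].

* **The components of $\nabla\rho$ and $\nabla\nabla\rho$ are never computed**, where $\rho$ is the Ricci tensor. Bach-flatness is read off from the formula for the four Ricci eigenvalues. In (A) it follows from the fact that this formula is quadratic in the structure constants. In (B) we differentiate two quadratic expressions once.
* **The components of $\operatorname{div}W$ are never computed.** We use only that this tensor is left-invariant.

We do not reprove the classifications. The outside inputs are standard identities valid on every Riemannian four-manifold, each stated where it is used.

Several ingredients are borrowed. The constants $\mu_i$ below are Milnor's [10]. Varying the brackets in place of the metric is the viewpoint of Lauret [8]. The link between the Bach tensor and the linearized Ricci tensor is familiar from conformal gravity; see, for example, [6]. Recovering a conformal factor from the Weyl tensor goes back to [7, 9].

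## 2. The Ricci eigenvalues

Put $\mu_i=\frac12(n_j+n_k-n_i)$, so that $n_i=\mu_j+\mu_k$. The Levi-Civita connection is given by $\nabla_{e_0}e_p=0$ and

$$\nabla_{e_i}e_0=-a_ie_i,\qquad \nabla_{e_i}e_i=a_ie_0,\qquad \nabla_{e_i}e_j=\mu_ie_k,\qquad \nabla_{e_i}e_k=-\mu_ie_j. \tag{2}$$

Indeed, these formulas define a metric connection, and it is torsion-free by (1).

Let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $K_{pq}=\langle R(e_p,e_q)e_q,e_p\rangle$. Substituting (2) gives

$$K_{0i}=-a_i^2,\qquad K_{jk}=-a_ja_k-\mu_j\mu_k+n_i\mu_i,\qquad \langle R(e_0,e_i)e_k,e_j\rangle=a_i\mu_i. \tag{3}$$

Write $\mathrm{Ric}=g^{-1}\rho$ for the Ricci operator and $\tau$ for its trace. Changing the signs of any two of $e_1,e_2,e_3$ is an isometric automorphism of $\mathfrak g$, so $\mathrm{Ric}$ is diagonal. By (3), its eigenvalues $\rho_p=\sum_{q\ne p}K_{pq}$ are

$$\rho_0=-(a_1^2+a_2^2+a_3^2),\qquad \rho_i=2\mu_j\mu_k-a_i(a_1+a_2+a_3). \tag{4}$$

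## 3. The metrics are Bach-flat

A prime denotes $d/dt$ at $t=0$, and $S^\circ$ denotes the trace-free part of $S$.

**Lemma.** *Let $(M^4,g)$ have constant scalar curvature $\tau$. Let $g_t$ be any smooth family of metrics with $g_0=g$ and $g'=-2\rho$. Then, regarding $B$ as an endomorphism,*

$$-2B=\big(\mathrm{Ric}'-\tfrac23\tau\,\mathrm{Ric}\big)^\circ .$$

*Proof.* For constant $\tau$, the Bach tensor is the symmetric trace-free tensor

$$B_{pq}=\Big[\nabla^r\nabla_q\rho_{pr}-\tfrac12\nabla^r\nabla_r\rho_{pq}-\rho_{pr}\rho^r{}_q\Big]+\tfrac13\tau\rho_{pq}+\tfrac1{12}\big(3|\rho|^2-\tau^2\big)g_{pq}.$$

This is the standard expression [5], and it is the definition adopted in [1]. Its first term is symmetric because all the others are.

The first variation of the Ricci tensor in a direction $h=g'$ is [2, Theorem 1.174]

$$\rho'_{pq}=\tfrac12\big(\nabla^r\nabla_ph_{qr}+\nabla^r\nabla_qh_{pr}-\nabla^r\nabla_rh_{pq}-\nabla_p\nabla_q\operatorname{tr}h\big).$$

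For $h=-2\rho$ this is $-2\nabla^r\nabla_q\rho_{pr}+\nabla^r\nabla_r\rho_{pq}$. Since $\mathrm{Ric}'=g^{-1}\rho'+2\,\mathrm{Ric}^2$, the square bracket above is $-\frac12\mathrm{Ric}'$. Now take trace-free parts. ∎

For a metric of the form (1), let $g_t$ be the left-invariant metric for which the vectors $\exp(\rho_pt)\,e_p$ are orthonormal. Here the $\rho_p$ are the Ricci eigenvalues of $g$, so $g'=-2\rho$. The rescaled basis again satisfies (1), with constants

$$a_i(t)=\exp(\rho_0t)\,a_i,\qquad n_i(t)=\exp\big((\rho_j+\rho_k-\rho_i)t\big)\,n_i. \tag{5}$$

Thus the Ricci operator $\mathrm{Ric}_t$ of $g_t$ is diagonal in the fixed basis $(e_p)$, and its entries are obtained by substituting (5) into (4).

**Case (A).** Put $\sigma=\alpha+\beta$. We need only that $\sigma^2=\frac58$ and $\alpha\beta=-\frac18$. Since $\mu=(\frac12,\frac12,-\frac12)$, formula (4) gives

$$\rho_0=-2(\sigma^2-\alpha\beta),\quad \rho_1=-\tfrac12-2\sigma\alpha,\quad \rho_2=-\tfrac12-2\sigma\beta,\quad \rho_3=\tfrac12-2\sigma^2. \tag{6}$$

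Hence $\rho_0=-\frac32$ and $\tau=\rho_0-\frac12-4\sigma^2=-\frac92$, and

$$\rho_0=\rho_1+\rho_2-\rho_3=\tau/3. \tag{7}$$

By (5) and (7), every structure constant is multiplied by the same factor $\exp(\tau t/3)$. As (4) is homogeneous quadratic, $\mathrm{Ric}_t=\exp(2\tau t/3)\,\mathrm{Ric}$. The Lemma gives $B=0$.

**Case (B).** Along (5) we can write $a=(u,u,0)$ and $n=(y+x,\,y-x,\,0)$, where $u,x,y$ depend on $t$. Then $\mu=(-x,x,y)$, and (4) gives

$$\mathrm{Ric}_t=-2u^2I+2\operatorname{diag}\big(0,\ xy,\ -xy,\ u^2-x^2\big). \tag{8}$$

At $t=0$ we have $u^2=2$, $x=1$ and $y^2=\frac13$. So $\tau=-14$, and (5) gives

$$u'=-4u,\qquad (y+x)'=(-2-4y)(y+1),\qquad (y-x)'=(-2+4y)(y-1).$$

Therefore $y'=-6y$ and $x'=-2-4y^2=-\frac{10}3$. It follows that

$$(xy)'=-\tfrac{28}3\,xy,\qquad (u^2-x^2)'=-16+\tfrac{20}3=-\tfrac{28}3\,(u^2-x^2).$$

Since $-\frac{28}3=\frac23\tau$, formula (8) and the Lemma give $B=0$.

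## 4. The metrics are strictly Bach-flat

### Neither half of the Weyl tensor vanishes

The diagonal blocks of the curvature operator on $\Lambda^+\oplus\Lambda^-$ are $W_\pm+\frac{\tau}{12}I$ [2, Chapter 1]. Take $\omega_\pm=e_0\wedge e_3\pm e_1\wedge e_2\in\Lambda^\pm$, which have squared length $2$. By (3),

$$\langle W_\pm\omega_\pm,\omega_\pm\rangle=K_{03}+K_{12}\pm2a_3\mu_3-\tfrac{\tau}{6}.$$

In (A) this equals $-\frac58-\frac58\mp\sigma+\frac34=-\frac12\mp\sigma$, which is nonzero because $\sigma^2=\frac58$. In (B) it equals $0-1+0+\frac73=\frac43$. So $W_+\neq0$ and $W_-\ne0$ in both cases.

### No open subset is conformally Einstein

Suppose that $\exp(-2f)\,g$ is Einstein on a nonempty open set. Einstein metrics have divergence-free Weyl tensor. The conformal transformation laws for $\rho$ and $\operatorname{div}W$ therefore give the standard equations [2, Theorem 1.159], [7, 9]

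$$\rho+2\nabla df+2\,df\otimes df=\psi g,\qquad \nabla^sW_{pqrs}=W_{pqrs}\nabla^sf, \tag{9}$$

for some function $\psi$.

In dimension four one has the algebraic identity [5]

$$W^{pqr}{}_mW_{pqrs}=\tfrac14|W|^2g_{ms},\qquad\text{where } |W|^2=W^{pqrs}W_{pqrs}.$$

To see it, diagonalize $W$ in an orthogonal basis of self-dual and anti-self-dual forms. Each such form is a multiple of an orthogonal matrix, so the left side is a multiple of $g$, and the trace fixes the constant.

Contracting the second equation of (9) with $W$ now gives

$$|W|^2\,\nabla_mf=4\,W^{pqr}{}_m\nabla^sW_{pqrs}.$$

The right side is left-invariant and $|W|^2$ is a nonzero constant. Hence the derivatives $e_pf$ are constants. In particular $[e_p,e_q]f=0$, so $df$ annihilates $[\mathfrak g,\mathfrak g]$.

Put $c=e_0f$. We have $\nabla df(e_p,e_p)=-df(\nabla_{e_p}e_p)$. By (2), the diagonal entries of the first equation of (9) give

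$$\psi=\rho_0+2c^2,\qquad\qquad \psi=\rho_i-2ca_i\quad\text{whenever } e_i\in[\mathfrak g,\mathfrak g].$$

In case (A), add the equations for $i=1,2$ and subtract the one for $i=3$. Since $a_1+a_2=a_3$, equation (7) gives $\psi=\rho_0$. Thus $c=0$, and so $\rho_3=\rho_0$. But $\rho_3=-\frac34$ and $\rho_0=-\frac32$.

In case (B), $a_1=a_2$ forces $\rho_1=\rho_2$. But $\rho_1-\rho_2=4/\sqrt3$ by (8).

Both cases are contradictory, and the Theorem is proved. ∎

## 5. Two by-products

Neither of the following is needed for the proof.

**Where the constants in (A) come from.** Let $\alpha,\beta$ be arbitrary. By (6), $\mathrm{Ric}=P+N$, where

$$P=-2\operatorname{diag}(\sigma^2-\alpha\beta,\ \sigma\alpha,\ \sigma\beta,\ \sigma^2),\qquad N=\tfrac12\operatorname{diag}(0,-1,-1,1).$$

By (5), $\mathrm{Ric}_t=\exp(2\rho_0t)P+\exp(-3t)N$. The Lemma then gives

$$B=\big(\tfrac\tau3-\rho_0\big)P^\circ+\big(\tfrac\tau3+\tfrac32\big)N^\circ=-\tfrac16(1+8\alpha\beta)\,P^\circ+\tfrac23(2+\alpha\beta-3\sigma^2)\,N^\circ .$$

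If $\alpha\ne\beta$, then $I,P,N$ are linearly independent. So $B=0$ exactly when $\alpha\beta=-\frac18$ and $\sigma^2=\frac58$.

If $\alpha=\beta$, then $P^\circ=-4\alpha^2N^\circ$, and $B=\frac43(\alpha^2-1)(4\alpha^2-1)N^\circ$.

This recovers all eight Bach-flat parameter pairs listed in [1].

**Algebraic Ricci solitons.** Suppose a four-dimensional metric Lie algebra satisfies $\mathrm{Ric}=\lambda I+D$, with $D$ a derivation. In an orthonormal Ricci eigenbasis, $\langle[e_p,e_q],e_r\rangle\ne0$ implies $\rho_p+\rho_q-\rho_r=\lambda$. The rescaling of Section 3 therefore multiplies every structure constant by $\exp(\lambda t)$. So $\mathrm{Ric}'=2\lambda\,\mathrm{Ric}$, and

$$B=\big(\tfrac\tau3-\lambda\big)\mathrm{Ric}^\circ .$$

Hence a non-Einstein algebraic Ricci soliton in dimension four is Bach-flat if and only if $\tau=3\lambda$. This gives the Bach-flat case of the observation in [3] without using a classification.
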